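\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Hom}{\operatorname{Hom}_R}
\newcommand{\Ext}{\operatorname{Ext}^1_R}
\newcommand{\Cogen}{\operatorname{Cogen}}
\newcommand{\Copres}{\operatorname{Copres}}
\newcommand{\Adp}{\operatorname{Adp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lperp}[1]{{}^{\perp_1}#1}

\title{\bf Cosilting modules and their annihilators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Wei showed that, over any ring, a module is AIR-cotilting if and only if it is quasi-cotilting, if and only if it is cosilting. We give a short, self-contained proof of their theorem inside the module category. The passage from AIR-cotilting to cosilting, made in their proof through 2-term complexes and an auxiliary module, is replaced by a few lines on elements killed by the annihilator. The cosilting copresentation comes out explicitly: it is the minimal one, enlarged by an injective module which depends only on the annihilator.
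\end{abstract}

\section{Introduction}

Tilting and cotilting modules go back to Brenner and Butler \cite{BB} and to Happel and Ringel \cite{HR}. Several generalizations allow these modules to have a nonzero annihilator. Among them are the quasi-tilting modules of Colpi, D'Este and Tonolo \cite{CDT}, the support $\tau$-tilting modules of Adachi, Iyama and Reiten \cite{AIR}, and the silting modules of Angeleri H\"ugel, Marks and Vit\'oria \cite{AMV}. Over a general ring, quasi-tilting modules need not be silting, see for instance \cite{BZ}.

The dual notions behave better. Cosilting modules were introduced by Breaz and Pop \cite{BP} and by Zhang and Wei \cite{ZW1}. The main result of the latter paper, \cite[Theorem 4.18]{ZW1}, identifies them with the quasi-cotilting modules and with the AIR-cotilting modules. Related statements about torsion-free classes were obtained by Breaz and \v{Z}emli\v{c}ka \cite{BZ} and, in Grothendieck categories, by Parra, Saor\'in and Virili \cite{PSV}.

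The original proof has two substantial steps. The first attaches an approximation sequence to a quasi-cotilting module $M$. It is taken from \cite{ZW2}, where it rests on Bazzoni's pure-injectivity theorem \cite{Baz} and on an existence theorem for covers \cite{HJ}. The second builds a 2-term cosilting complex from this sequence, obtains a cosilting module $M\oplus M'$ as its cohomology, and removes $M'$ by decomposing injective copresentations.

The simplest account known to us is that of Angeleri H\"ugel \cite[Lemma 3.3, Proposition 3.5 and Theorem 3.6]{AH}. It obtains the sequence by showing that $M$ is cotilting over $R/\Ann M$ and quoting the approximation theorem for cotilting modules from \cite{ATT}. Its second step again uses a mapping cone in the derived category, an auxiliary cosilting module, and the decomposition of copresentations.

In this paper the first step is done by one pushout, and the second is replaced by a direct argument. Put $J=\Ann M$. Then $\Ext(R/J,M)=0$ forces $\Hom(J,M)=0$, and this vanishing allows one injective module $I_J$ to detect whether the relevant modules are killed by $J$. We need no complexes, no auxiliary cosilting module and no theorem about cotilting modules. The only tools are injective envelopes, the exact sequences for $\Ext$, and the snake lemma.

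The paper is arranged as follows. Section 2 shows that cosilting modules are quasi-cotilting. The arguments there are known, and are written out so that the proof is complete. Lemma \ref{lift} condenses \cite[Lemmas 3.3, 4.2 and 4.13]{ZW1}, compare also \cite[Lemma 4.2]{AS}. Proposition \ref{cq} is \cite[Proposition 3.8(1)]{ZW1}, with the diagram chase left to the snake lemma.

Section 3 proves the other two implications. The pushout in Proposition \ref{qa} is the one from Salce's lemma \cite{Sal}; Hu and Zhou \cite[Section 3]{HZ} use it in the same way for cotilting objects. Our contribution is Lemma \ref{ann} and its use in Proposition \ref{ac}. Two ingredients of that argument have predecessors. The vanishing of $\Hom(J,M)$ occurs for cosilting modules in \cite{HZ}, and its dual $\Ann T\otimes T=0$ occurs in the description of support $\tau$-tilting modules by Chen, Li, Zhang and Zhao \cite{CLZZ}. Adding an injective summand to a copresentation is dual to adding the projective part of a support $\tau$-tilting pair \cite{AIR}, and is done in \cite{ZW1,AH} as well. There the summand is extracted from a cosilting module constructed beforehand, whereas here it is written down at the start.

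Altogether, we prove the following. The equivalence is the theorem of Zhang and Wei, and the last sentence is a by-product of the proof.

\begin{Th}\label{main}
For a module $M$ over an arbitrary ring $R$, these conditions are equivalent:

$(1)$ $M$ is AIR-cotilting;

$(2)$ $M$ is quasi-cotilting;

$(3)$ $M$ is cosilting.

\noindent When they hold, $M$ is cosilting with respect to $\binom{\sigma}{0}\colon E_0\to E_1\oplus I_J$, where $\sigma\colon E_0\to E_1$ is the minimal injective copresentation of $M$, $J=\Ann M$, and $I_J$ is the injective module defined in $(*)$ of Section $3$.
\end{Th}

All modules are left modules over an associative ring $R$ with identity, and $E(N)$ is the injective envelope of $N$. We write $\Adp M$ for the class of direct summands of products $M^X$, and $\Cogen M$ for the class of modules which embed in such products. A module $N$ lies in $\Copres M$ if there is an exact sequence $0\to N\to M'\to C\to 0$ with $M'\in\Adp M$ and $C\in\Cogen M$. Finally, $\lperp{M}$ is the class of modules $N$ with $\Ext(N,M)=0$. Since $\Ext(N,-)$ commutes with products, such an $N$ satisfies $\Ext(N,M')=0$ for all $M'\in\Adp M$.

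\section{Quasi-cotilting modules and cosilting modules}

In this section we recall two of the three notions and prove the first implication.

An \emph{injective copresentation} of $M$ is a homomorphism $\sigma\colon E_0\to E_1$ between injective modules with kernel $M$. The \emph{minimal} one is $E(M)\to E(E(M)/M)$; its image is essential in its target. To any $\sigma$ one associates the class
\[
\F_\sigma=\{N \mid \Hom(N,\sigma)\text{ is surjective}\}.
\]

\begin{Def}
(1) A module $M$ is \emph{quasi-cotilting} if $\Cogen M=\Copres M$ and $\Cogen M\subseteq\lperp{M}$.

(2) A module $M$ is \emph{cosilting}, with respect to an injective copresentation $\sigma$ of $M$, if $\Cogen M=\F_\sigma$.
\end{Def}

The definition of a quasi-cotilting module in \cite{ZW1,ZW2} also asks that $\Hom(-,M)$ be exact on short exact sequences in $\Cogen M$. This follows from $\Cogen M\subseteq\lperp{M}$, so the two definitions agree.

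The class $\F_\sigma$ is related to $\lperp{M}$ as follows.

\begin{Lem}\label{lift}
Let $\sigma\colon E_0\to E_1$ be an injective copresentation of $M$.

$(1)$ $\F_\sigma$ is closed under submodules, and $\F_\sigma\subseteq\lperp{M}$.

$(2)$ If $\im\sigma$ is essential in $E_1$ and all submodules of $N$ lie in $\lperp{M}$, then $N\in\F_\sigma$.
\end{Lem}

\begin{proof}
As $E_0$ is injective, a module lies in $\lperp{M}$ exactly when all its maps to $\im\sigma$ lift to $E_0$.

(1) The inclusion is now clear. If $N'\subseteq N\in\F_\sigma$, then a map $N'\to E_1$ extends to $N$, and the extension lifts to $E_0$. Hence $N'\in\F_\sigma$.

(2) Given $f\colon N\to E_1$, put $N'=f^{-1}(\im\sigma)$. Lift $f|_{N'}$ to $E_0$ and extend the lifting to $t\colon N\to E_0$. Then $f-\sigma t$ vanishes on $N'$. If $(f-\sigma t)(x)\in\im\sigma$, then $x\in N'$, so $(f-\sigma t)(x)=0$. Thus the image of $f-\sigma t$ meets the essential submodule $\im\sigma$ in zero, and $f=\sigma t$.
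\end{proof}

\begin{Pro}\label{cq}
Every cosilting module is quasi-cotilting.
\end{Pro}

\begin{proof}
Let $M$ be cosilting with respect to $\sigma\colon E_0\to E_1$. Then $\Cogen M=\F_\sigma\subseteq\lperp{M}$ by Lemma \ref{lift}(1). For $N\in\Cogen M$ and $X=\Hom(N,M)$, the evaluation map gives an exact sequence $0\to N\to M^X\to C\to 0$. Apply the exact functors $\Hom(-,E_0)$ and $\Hom(-,E_1)$ to it. The snake lemma yields an exact sequence
\[
\Hom(M^X,M)\to\Hom(N,M)\to\Coker\Hom(C,\sigma)\to\Coker\Hom(M^X,\sigma).
\]
The first map is surjective by the choice of $X$, and the last term is zero because $M^X\in\F_\sigma$. Hence $C\in\F_\sigma=\Cogen M$, that is, $N\in\Copres M$. The inclusion $\Copres M\subseteq\Cogen M$ is trivial.
\end{proof}

\section{AIR-cotilting modules}

In this section we place the third notion between the other two, and so close the cycle of implications.

\begin{Def}[{\cite[Definition 4.1]{ZW1}}]
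A module $M$ is \emph{AIR-cotilting} if the following hold.

(A1) $M$ has an injective copresentation $\sigma$ such that $M^X\in\F_\sigma$ for all sets $X$.

(A2) There is an exact sequence $0\to M_1\to M_0\xrightarrow{g}Q$, with $M_0,M_1\in\Adp M$ and $Q$ an injective cogenerator, such that every map $M^X\to Q$, for every set $X$, factors through $g$.
\end{Def}

From now on $J=\Ann M$. This is a two-sided ideal, so
\[
N[J]=\{x\in N\mid Jx=0\}
\]
is a submodule of any module $N$. The ideal $J$ kills every module in $\Cogen M$. Moreover, $R/J$ embeds in $M^M$ by $r+J\mapsto(rm)_{m\in M}$, so all free $R/J$-modules lie in $\Cogen M$.

\begin{Pro}\label{qa}
Every quasi-cotilting module $M$ is AIR-cotilting. In \textup{(A1)} one may take the minimal injective copresentation, and in \textup{(A2)} any injective cogenerator $Q$.
\end{Pro}

\begin{proof}
All submodules of $M^X$ lie in $\lperp{M}$, so (A1) follows from Lemma \ref{lift}(2).

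For (A2), write $Q[J]=F/K$ with $F$ a free $R/J$-module. Then $K\in\Cogen M=\Copres M$, so there is an exact sequence $0\to K\to M_1\to C\to 0$ with $M_1\in\Adp M$ and $C\in\Cogen M$. The pushout $M_0$ of $F\leftarrow K\to M_1$ fits into exact sequences
\[
0\to M_1\to M_0\xrightarrow{g}Q[J]\to 0,\qquad 0\to F\to M_0\to C\to 0.
\]
We regard $g$ as a map to $Q$. Any map from a module $M'\in\Adp M$ to $Q$ has image in $Q[J]$, and so factors through $g$ because $\Ext(M',M_1)=0$. It remains to see that $M_0\in\Adp M$.

Since $C\in\lperp{M}$, an embedding $F\to M^Y$ extends to $M_0$. Together with $M_0\to C$, this extension embeds $M_0$ in $M^Y\oplus C$. Thus $M_0\in\Cogen M$, and there is an exact sequence $0\to M_0\xrightarrow{i}M'\to C'\to 0$ with $M'\in\Adp M$ and $C'\in\Cogen M$. Extend $g$ along $i$ to a map $M'\to Q$, and write the extension as $gh$ with $h\colon M'\to M_0$. Then $g(1-hi)=0$, so $1-hi$ maps $M_0$ into $M_1$. As $\Ext(C',M_1)=0$, we have $1-hi=ki$ for some $k\colon M'\to M_1\subseteq M_0$. Hence $(h+k)i=1$, and $M_0$ is a direct summand of $M'$.
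\end{proof}

For the last implication we use the injective module
\begin{equation}
I_J=\prod_{L}E(R/L),\qquad L\text{ a left ideal with }(R/L)[J]=0. \tag{$*$}
\end{equation}
Each submodule $E(R/L)[J]$ meets $R/L$ in zero and therefore vanishes. So $I_J[J]=0$, and $\Hom(N,I_J)=0$ whenever $JN=0$. The key point is the following partial converse.

\begin{Lem}\label{ann}
Suppose that $\Ext(R/J,M)=0$. If $N[J]\in\Cogen M$ and $\Hom(N,I_J)=0$, then $N=N[J]$.
\end{Lem}

\begin{proof}
Every homomorphism $J\to M$ extends to $R$. It thus has the form $r\mapsto rm$, and is zero since $JM=0$. So $\Hom(J,M)=0$, and consequently $\Hom(J,N[J])=0$.

If $x\in N$ and $Jx\subseteq N[J]$, then $r\mapsto rx$ is a homomorphism $J\to N[J]$, whence $Jx=0$. This means that $(N/N[J])[J]=0$. Every cyclic submodule of $N/N[J]$ is therefore isomorphic to one of the modules $R/L$ in $(*)$, and embeds in $I_J$. The embedding extends to a map $N/N[J]\to I_J$, which is zero by hypothesis. So all cyclic submodules of $N/N[J]$ are zero.
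\end{proof}

\begin{Pro}\label{ac}
Let $M$ be AIR-cotilting, and let $\sigma\colon E_0\to E_1$ be as in \textup{(A1)}. Then $M$ is cosilting with respect to $\tau=\binom{\sigma}{0}\colon E_0\to E_1\oplus I_J$.
\end{Pro}

\begin{proof}
The map $\tau$ is an injective copresentation of $M$, and
\[
\F_\tau=\{N\in\F_\sigma\mid\Hom(N,I_J)=0\}.
\]
By (A1) and Lemma \ref{lift}(1), $\Cogen M\subseteq\F_\sigma\subseteq\lperp{M}$. In particular $\Ext(R/J,M)=0$. Since $J$ kills the modules in $\Cogen M$, we also get $\Cogen M\subseteq\F_\tau$.

Conversely, let $N\in\F_\tau$, and take $0\to M_1\to M_0\xrightarrow{g}Q$ as in (A2). Any map $R/J\to Q$ extends to $M^M$, and so factors through $g$. Hence $Q[J]\subseteq\im g$, and every map $N[J]\to Q$ has image in $\im g$. Each such map lifts to $M_0$, because $\Ext(N[J],M_1)=0$ by Lemma \ref{lift}(1). As $Q$ is a cogenerator, these liftings embed $N[J]$ in a product of copies of $M_0$. Thus $N[J]\in\Cogen M$, and Lemma \ref{ann} gives $N=N[J]\in\Cogen M$.
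\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(3)\Rightarrow(2)$, $(2)\Rightarrow(1)$ and $(1)\Rightarrow(3)$ are Propositions \ref{cq}, \ref{qa} and \ref{ac}, respectively. By Proposition \ref{qa}, the minimal injective copresentation may be used in Proposition \ref{ac}. This gives the last assertion.
\end{proof}

\begin{Rem}
If $J$ is nilpotent, then $N[J]\neq 0$ for every nonzero module $N$, so $I_J=0$. A cosilting module with nilpotent annihilator is therefore cosilting with respect to its minimal injective copresentation. In general $I_J$ cannot be omitted: the zero module over a nonzero ring is cosilting, but its minimal copresentation $\sigma$ has all modules in $\F_\sigma$.
\end{Rem}

\end{document}
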